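\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ul}{\underline}
\newcommand{\Iso}{\mathrm{Iso}(\ul E)}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bf\Large Global solutions of finite and infinite genus for the two-component Hunter--Saxton hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve every flow of the two-component Hunter--Saxton (HS2) hierarchy, globally in space and time, for all bounded velocities and locally square integrable densities that are reflectionless off a compact set. The set is arbitrary, and the class contains all nontrivial periodic data of finite energy. The solution is given by one linear factorization problem, and smooth solutions with bounded Lax coefficients are unique up to a change of frame. In finite genus we classify the real algebro-geometric potentials with density bounded away from zero, with no assumption on the spectral curve. For nonsingular curves we express the position, velocity and density by theta functions of linear arguments, and we show that the real solutions are quasi-periodic in the original variables.
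\end{abstract}

\section{Introduction}

The two-component Hunter--Saxton (HS2) system
\begin{equation}\label{1.1}
\left\{\begin{array}{l}
u_{xxt}+2u_xu_{xx}+uu_{xxx}-\sigma\rho\rho_x=0,\\
\rho_t+(u\rho)_x=0,
\end{array}\right.\qquad\sigma=\pm1,
\end{equation}
couples a velocity $u$ to a density $\rho$. It is the short-wave limit of the two-component Camassa--Holm (CH2) shallow water system \cite{CI}, and for $\rho=0$ it is the liquid crystal model of Hunter and Saxton \cite{HS}. We take $\sigma=1$.

The system can be integrated along characteristics. This leads to global conservative solutions on the circle \cite{Wunsch,Lenells} and on the line \cite{Nordli}. It is the first member of a hierarchy $\mathrm{HS2}_r$, $r\in\mathbb N_0$, whose higher members are increasingly nonlocal. We know of no earlier global existence theorem for them.

Hou and Fan \cite{HF} constructed the hierarchy and studied its algebro-geometric solutions by the method of Gesztesy and Holden \cite{GH}. Their main results \cite[Theorems 4.5 and 6.4]{HF} express $u$ and $\rho/u_x$ by theta functions of a nonsingular hyperelliptic curve. The arguments contain auxiliary divisors, which still have to be found from nonlinear equations. Existence is proved only as long as the divisor points remain distinct and nonzero \cite[Theorem 6.7]{HF}. Reality, global regularity and uniqueness for the evolution equation are not treated.

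For related equations more is known. Parametric theta formulas for the Camassa--Holm (CH) equation appear in \cite{AF,KK}. The real isospectral tori of the CH and CH2 hierarchies were determined in \cite{GH08,EGHKT}, starting from a nonsingular real curve. Reflectionless data beyond finite genus have been treated for the KdV equation \cite{Marchenko,Kotani,BDGL} and for the defocusing nonlinear Schr\"odinger hierarchy \cite{FLLZ,Zhang}; see also \cite{KWXZ}.

The purpose of this paper is to solve the initial value problem of \cite{HF} globally, and to remove the restriction to nonsingular curves of finite genus. The results are the following.
\begin{enumerate}
\item Every flow has a global solution for data that are reflectionless off an arbitrary compact set $\Gamma\subset\R$ and have bounded velocity (Theorem \ref{t:global}). The solution obeys the sharp bound $|u|\le|\Gamma|/4$ at all times. Theorem \ref{t:unique} gives uniqueness. The class contains all nontrivial periodic data in $H^1\times L^2$. Among smooth bounded data with $\inf\rho>0$, it consists exactly of those for which the recursion of the hierarchy can be solved with geometric bounds (Theorem \ref{t:class}).
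\item The real algebro-geometric potentials with $\inf\rho>0$ are classified (Theorems \ref{t:classif} and \ref{t:torus}). Reality of the branch points is a conclusion, and we determine exactly which singular curves occur. All these potentials are admissible data in the first result.
\item For every nonsingular curve, real or complex, $x$, $u$ and $\rho$ are given by theta functions whose arguments are linear in a reciprocal variable and in all times (Theorem \ref{t:theta}). No unknown divisor remains, and collisions of divisor points are allowed.
\end{enumerate}

Several tools are taken from earlier work. The canonical form of the spectral problem follows \cite{EGHKT}. The reciprocal variable $\int\rho\,dx$ is that of \cite{CLZ}, and it also occurs in \cite{HF2}. Gluing two Weyl functions into one holomorphic function goes back to \cite{Marchenko} and is developed for canonical systems in \cite{RZ}. Along each characteristic, our flows are the AKNS flows in the form of \cite{FNR}, and their solution by factorization is classical \cite{SW}. Uniqueness through the transport of Weyl solutions is used in \cite{BDGL,Zhang}.

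The paper is organized as follows.

Section 2 recalls the hierarchy and rewrites it as a matrix conservation law.

Section 3 introduces reflectionless potentials, their trace formulas, and the complete flows which replace the Dubrovin equations.

Section 4 contains the classification of real algebro-geometric potentials.

Sections 5 and 6 are time-dependent. The first treats global existence and uniqueness in arbitrary genus, and the second gives the theta function formulas.

The formulas of Section 6 also hold locally for $\sigma=-1$, after $\rho$ is replaced by $i\rho$. The global results use $\sigma=1$ in an essential way.

\section{The HS2 hierarchy in matrix form}

In this section we fix notation and put the hierarchy in a form that makes sense for data of finite local energy.

\begin{hypothesis}\label{h}
Except in Section 6, a potential is a pair of real-valued functions $u\in H^1_{\rm loc}(\R)$, $\rho\in L^2_{\rm loc}(\R)$. We write $w=u_x$.
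\end{hypothesis}

Suppose first that $u,\rho$ are smooth, and put
\[
Q=\rho^2+zu_{xx},\qquad \mathcal LF=\tfrac12z^2F_{xxx}+2QF_x+Q_xF .
\]
The recursion of \cite{HF} is $f_0=\frac12$, $f_1=c_1-u$, and
\begin{equation}\label{rec}
f_{l,xxx}=-2\big(2u_{xx}f_{l-1,x}+u_{xxx}f_{l-1}+2\rho^2f_{l-2,x}+2\rho\rho_xf_{l-2}\big),\quad l\ge2 .
\end{equation}
We allow arbitrary primitives in \eqref{rec}. With $F_n=\sum_{l=0}^{n+1}f_lz^{n+1-l}$, the stationary and time-dependent equations are
\begin{equation}\label{hier}
\text{s-HS2}_n:\ \ \mathcal LF_n=0,\qquad\qquad \mathrm{HS2}_r:\ \ Q_t=\mathcal LF_r .
\end{equation}
The coefficient of $z^0$ in the second equation is read as $\rho_t=(f_{r+1}\rho)_x$. For $r=0$ and $c_1=0$ one obtains \eqref{1.1}. Solutions of a stationary equation are called algebro-geometric potentials.

Introduce
\begin{equation}\label{A}
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
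A=\begin{pmatrix}-w&1\\-w^2-\rho^2&w\end{pmatrix}=JH,\qquad
H=\begin{pmatrix}w^2+\rho^2&-w\\-w&1\end{pmatrix}\ge0,
\end{equation}
and, for any function $F(z,x)$,
\begin{equation}\label{L}
L[F]=\begin{pmatrix}-D&F\\-K&D\end{pmatrix},\qquad D=\tfrac12zF_x+wF,\qquad K=zD_x+(w^2+\rho^2)F .
\end{equation}

\begin{lemma}\label{l:matrix}
{\rm(i)} The traceless solutions of
\begin{equation}\label{lax}
zL_x=[A,L]
\end{equation}
are the matrices $L[F]$ with $\mathcal LF=0$.

{\rm(ii)} The equation $\mathrm{HS2}_r$ is equivalent to the existence of traceless matrices $B_0,\dots,B_{r+1}$ such that $B_0$ is independent of $x$ and has first row $(0,\frac12)$, and
\begin{equation}\label{cons}
B_{l+1,x}=[A,B_l]\ \ (0\le l\le r),\qquad A_t=(fA-B_{r+1})_x,\qquad \rho_t=(f\rho)_x,
\end{equation}
where $f=(B_{r+1})_{12}$. Here $f_l=(B_l)_{12}$.
\end{lemma}

\begin{proof}
For arbitrary $D,F,K$ the commutator $[A,L]$ has the entries
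\[
[A,L]_{12}=2D-2wF,\quad [A,L]_{22}=K-(w^2+\rho^2)F,\quad [A,L]_{21}=2(w^2+\rho^2)D-2wK .
\]
So the second column of \eqref{lax} is equivalent to \eqref{L}. Let $Y=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $\widetilde L=L[F]+zw_tY$. Substitution gives
\[
zL[F]_x-[A,L[F]]=-z(\mathcal LF)Y,\qquad
z\widetilde L_x-[A,\widetilde L]-zA_t=z(Q_t-\mathcal LF)Y .
\]
The first identity proves (i).

For $F=F_r$ we have $\deg D\le r$ and $\widetilde L=\sum_{l=0}^rB_lz^{r+1-l}+f_{r+1}A$. The second identity shows that $Q_t=\mathcal LF_r$ amounts to $B_{0,x}=0$, $B_{l+1,x}=[A,B_l]$ for $l<r$, and $A_t=(f_{r+1}A)_x-[A,B_r]$. Take for $B_{r+1}$ a primitive of $[A,B_r]$ with $(1,2)$ entry $f_{r+1}$. Conversely, \eqref{cons} makes $\sum_{l\le r}B_lz^{r+1-l}+fA$ a solution of $z\widetilde L_x-[A,\widetilde L]=zA_t$, and the second column of this equation forces the form $L[F]+zw_tY$.
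\end{proof}

A \emph{conservative weak solution} of $\mathrm{HS2}_r$ is a solution of \eqref{cons} in distributions, with $u$ continuous, $u_x,\rho\in L^2_{\rm loc}$ and $B_l\in L^\infty_{\rm loc}$. The $(2,1)$ entry of the equation for $A$ is the conservation law for the energy $u_x^2+\rho^2$.

For a solution of $\text{s-HS2}_n$, the Lax matrix $L=L[F_n]$ satisfies
\begin{equation}\label{R}
L=z^{n+1}\begin{pmatrix}0&1/2\\2a^2&0\end{pmatrix}+O(z^n),\qquad R(z):=-\det L=a^2z^{2n+2}+O(z^{2n+1}).
\end{equation}
The polynomial $R$ is independent of $x$ and defines the spectral curve of \cite{HF}. The scaling
\begin{equation}\label{scale}
(x,t,u,\rho)\mapsto(\kappa x,\kappa t,u,\rho/\kappa)
\end{equation}
preserves the hierarchy and divides $R$ by $\kappa^2$.

\section{The stationary formalism in arbitrary genus}

This section describes the class of initial data and constructs the flows that act on it.

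Consider the canonical system $z\Psi_x=A\Psi$. The slope $m=\Psi_2/\Psi_1$ of a solution and the quantity $\mathcal I=\Im(\Psi_2\overline{\Psi_1})$ satisfy
\begin{align}
zm_x&=-(m-w)^2-\rho^2,\label{ric}\\
\mathcal I_x&=-\Im(1/z)\,\big(|\Psi_2-w\Psi_1|^2+\rho^2|\Psi_1|^2\big).\label{green}
\end{align}
Since $\operatorname{tr}H\ge1$, both ends are in the limit point case \cite[Chapter 3]{Rem}. We use this in the following form. For each nonreal $z$ there is, up to a factor, exactly one nonzero solution with $\mathcal I\ge0$ on all of $\R$. Its slope $m(z,x)$, the \emph{Weyl function}, is holomorphic on $\C\setminus\R$, and $\Im m\ge0$. It belongs to the end $+\infty$ if $\Im(1/z)>0$ and to $-\infty$ otherwise.

From now on $\Gamma\subset\R$ is a nonempty compact set, $|\Gamma|$ is its Lebesgue measure, $\Omega=(\C\cup\{\infty\})\setminus\Gamma$, and $\C_+$ is the open upper half-plane.

\begin{definition}
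A potential is \emph{reflectionless off} $\Gamma$ if $m(\cdot,x)$ extends to a holomorphic map $\Omega\to\C_+$.
\end{definition}

If this holds for one $x$, it holds for all. Indeed, the transfer matrix is holomorphic for $z\neq0$ and real for real $z$, and isolated singularities of maps into $\C_+$ are removable.

Write $m=m_0+m_1/z+\cdots$ at infinity. By \eqref{ric}, $m_0$ is constant and
\begin{equation}\label{m1}
m_{1,x}=-(m_0-w)^2-\rho^2 .
\end{equation}
Holomorphic maps $\Omega\to\C_+$ with a given value at $\infty$ form a compact family, so $m_1$ is bounded in $x$. The imaginary part of \eqref{m1} then shows that $u$ is bounded if and only if $\Re m_0=0$. In that case the scaling \eqref{scale} and an additive constant in $u$ give
\begin{equation}\label{norm}
m(\infty,x)=i,\qquad u=\tfrac12\Im m_1 .
\end{equation}
We denote by $\mathcal R(\Gamma)$ the set of potentials that are reflectionless off $\Gamma$ and satisfy \eqref{norm}.

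Put $m^\sharp(z)=\overline{m(\bar z)}$. To a map $m$ with values in $\C_+$ we associate
\begin{equation}\label{M}
s=\frac{m-i}{m+i},\qquad
M=\frac{i}{m-m^\sharp}\begin{pmatrix}-m-m^\sharp&2\\-2mm^\sharp&m+m^\sharp\end{pmatrix}.
\end{equation}
The matrix $M$ has eigenvalues $i$ and $-i$, with eigenvectors of slopes $m$ and $m^\sharp$. It is real for real $z$, and $\Re M_{12}>0$. Let $\mathcal M(\Gamma)$ be the set of these matrices as $m$ runs over all holomorphic maps $\Omega\to\C_+$ with $m(\infty)=i$. This set is compact for locally uniform convergence.

For a potential in $\mathcal R(\Gamma)$, both $m$ and $m^\sharp$ solve \eqref{ric}, so $M$ solves \eqref{lax}. With $M=\sum_{l\ge0}M_lz^{-l}$ we obtain
\begin{equation}\label{chain}
M_0=J,\qquad M_{l+1,x}=[A,M_l],\qquad u=-\tfrac12(M_1)_{12}.
\end{equation}
If $0\notin\Gamma$, we may let $z\to0$ in the integrated form of \eqref{ric}. This gives, almost everywhere,
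\begin{equation}\label{zero}
m(0,x)=w+i|\rho|,\qquad A=|\rho|\,M(0,x).
\end{equation}

The trace formulas take the following form; compare the bound for Dirac operators in \cite{Rem2}.

\begin{lemma}\label{l:trace}
Let $(u,\rho)\in\mathcal R(\Gamma)$. There is a function $k$ with $|k|\le\frac12$ such that $u(x)=\frac12\int_\Gamma k(\tau,x)\,d\tau$ and, if $0\notin\Gamma$, $\ln|\rho(x)|=-\int_\Gamma k(\tau,x)\,d\tau/\tau$. In particular,
\begin{equation}\label{bounds}
|u|\le\frac{|\Gamma|}4,\qquad \big|\ln|\rho|\big|\le\frac12\int_\Gamma\frac{d\tau}{|\tau|}\quad\text{if }0\notin\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
The function $\ln M_{12}$ is holomorphic on $\Omega$, real on $\R\setminus\Gamma$ and zero at $\infty$. Its imaginary part is bounded by $\pi/2$. Hence $\ln M_{12}=\int_\Gamma k(\tau,x)(\tau-z)^{-1}d\tau$ with $|k|\le\frac12$. Now use \eqref{chain} and \eqref{zero}.
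\end{proof}

The next result shows how large the class is.

\begin{theorem}\label{t:class}
{\rm(i)} Every periodic potential with $(u_x,\rho)\ne(0,0)$ is reflectionless off some compact set.

{\rm(ii)} Let $u,\rho$ be smooth and bounded with all derivatives, and let $\inf\rho>0$. Then $(u,\rho)$ is reflectionless off some compact set if and only if \eqref{rec} has a real solution with $\sup_x|f_l|\le C^{l+1}$ for some $C$ and all $l$.
\end{theorem}

\begin{proof}
Suppose that \eqref{lax} has a solution $X$ that is holomorphic near $z=\infty$ and bounded there uniformly in $x$. Suppose also that $X(\infty)$ is a nonzero multiple of $\left(\begin{smallmatrix}0&1\\-\kappa^2&0\end{smallmatrix}\right)$ with $\kappa>0$. For $|z|>R_0$, with $R_0$ independent of $x$, the matrix $X$ then has a simple eigenvector with slope close to $i\kappa$. This slope is holomorphic in $z$, solves \eqref{ric} and lies in $\C_+$ for all $x$. So it equals $m$ for nonreal $z$, and the potential is reflectionless off $[-R_0,R_0]$.

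(i) Let $T(z,x)$ be the transfer matrix over the period $[x,x+p]$, and take $X=z(T-I)$. Then $X(\infty)=\int_0^pA\,dx$ has the required form, with $\kappa^2$ the mean of $w^2+\rho^2$.

(ii) If the potential is reflectionless, normalize it and take $f_l=\frac12(M_l)_{12}$. Cauchy's estimate gives the bound.

Conversely, $F=\sum f_lz^{-l}$ solves $\mathcal LF=0$ for $|z|>C$ and is bounded in $x$. The equation bounds $F_{xxx}$ by lower derivatives. By interpolation on unit intervals, $F_x$ and $F_{xx}$ are bounded too, locally uniformly in $z$. Thus $X=L[F]$ is holomorphic and uniformly bounded for $|z|\ge2C$, and $X(\infty)=\left(\begin{smallmatrix}0&1/2\\b&0\end{smallmatrix}\right)$ with $b$ real. The coefficient of $1/z$ in $X_{11}$ is bounded and has derivative $b+\frac12(w^2+\rho^2)$. Hence $b<0$.
\end{proof}

We now construct the flows. Let $\mathcal N\subset\Omega$ consist of a set $\{R_0\le|z|\le\infty\}$ and, if $0\notin\Gamma$, of a small closed disc about $0$. A meromorphic function $X$ on $\mathcal N$ with poles only at $0$ and $\infty$ splits uniquely as $X_++X_-$. Here $X_+$ is the sum of its polynomial part at $\infty$ and its principal part at $0$, and $X_-$ is holomorphic on $\mathcal N$ and vanishes at $\infty$.

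Let $\mathcal B$ be the Banach space of traceless matrix functions that are continuous on $\mathcal N$, holomorphic inside and real for real $z$. By restriction, $\mathcal M(\Gamma)$ is a compact subset of $\mathcal B$.

\begin{lemma}\label{l:flow}
Let $\varphi$ be a real Laurent polynomial, and assume that it is a polynomial if $0\in\Gamma$. The equation
\begin{equation}\label{flow}
M_t=[(\varphi M)_+,M]=-[(\varphi M)_-,M]
\end{equation}
defines a complete flow on $\mathcal M(\Gamma)$. Flows with different $\varphi$ commute. If $g_t=(\varphi M)_+g$ and $g|_{t=0}=I$, then $M(t)=gM|_{t=0}\,g^{-1}$ on $\Omega\setminus\{0,\infty\}$.
\end{lemma}

\begin{proof}
The last expression in \eqref{flow} is a bounded quadratic vector field on $\mathcal B$. So it has a unique local flow, which is real analytic and preserves $\det M$ and $M(\infty)$. The conjugation formula holds on $\mathcal N\setminus\{0,\infty\}$.

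Start from a point of $\mathcal M(\Gamma)$, with associated map $m(z,0)$, and fix a compact time interval of existence. For $z\in\Omega\setminus\{0,\infty\}$ let $m(z,t)$ be the slope of $g(z,t)(1,m(z,0))^{\top}$. On $\mathcal N$ this is the slope of the $i$-eigenvector of $M(z,t)$. Hence $s=(m-i)/(m+i)$ is meromorphic on all of $\Omega$ and jointly continuous as a map into the sphere, and $s(\infty,t)=0$.

The matrix $g$ is continuous near $\Gamma$ and lies in $SL_2(\R)$ on $\Gamma$. Therefore
\begin{equation}\label{limsup}
\limsup_{z\to\Gamma}\ \sup_t|s(z,t)|\le1 .
\end{equation}
The set of $t$ for which $|s(\cdot,t)|\le1$ is closed and contains $0$. It is also open. Indeed, by \eqref{limsup} we have $|s|\le2$ for all $t$ outside a compact subset of $\Omega$. Near a time in the set, the same bound holds on that compact subset by continuity. Then $s$ has no poles, and \eqref{limsup} and the maximum principle give $|s|\le1$.

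Since $s(\infty,t)=0$, it follows that $m(\cdot,t)$ maps $\Omega$ into $\C_+$ for all $t$. As $g^\sharp=g$, the matrix \eqref{M} of $m(\cdot,t)$ is $gM|_{t=0}\,g^{-1}$. Thus $\mathcal M(\Gamma)$ is invariant, and compactness gives completeness.

Finally, let $X_j=\varphi_jM$ and $P_j=(X_j)_+$ for $j=1,2$. We have $[X_1,X_2]=0$ and $[X_1-P_1,X_2-P_2]_+=0$. Hence
\[
\partial_{1}P_2-\partial_{2}P_1=([P_1,X_2]+[X_1,P_2])_+=[P_1,P_2],
\]
which says that the two vector fields commute.
\end{proof}

\begin{corollary}\label{c:param}
Let $0\notin\Gamma$. Then $(u,\rho)\mapsto M|_{x=0}$ is a bijection from the potentials in $\mathcal R(\Gamma)$ with $\rho>0$ onto $\mathcal M(\Gamma)$. These potentials are smooth, and $u$, $\rho$, $1/\rho$ and each of their derivatives are bounded uniformly over the class.
\end{corollary}

\begin{proof}
By \eqref{zero}, in the variable $y=\int_0^x\rho$ equation \eqref{lax} becomes
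\begin{equation}\label{yflow}
M_y(z)=z^{-1}[M(0),M(z)].
\end{equation}
This is \eqref{flow} with $\varphi=1/z$, so the map is injective.

Conversely, solve \eqref{yflow} from any point of $\mathcal M(\Gamma)$. Put $w+i\rho=m(0,y)$, $x=\int_0^ydy/\rho$ and $u=\frac12\Im m_1$. Then $x$ ranges over $\R$, and $m$ solves \eqref{ric} and stays in $\C_+$. So it is the Weyl function, and $u_x=w$ by \eqref{m1}. The bounds hold because the vector field is polynomial and $\mathcal M(\Gamma)$ is compact.
\end{proof}

\section{Real stationary algebro-geometric solutions}

In this section we determine which algebro-geometric potentials are real and regular. The polynomial $F_n$ may have complex coefficients, and nothing is assumed about the zeros of $R$.

\begin{lemma}\label{l:red}
Let $(u,\rho)$ be a smooth algebro-geometric potential on $\R$ with $\rho\not\equiv0$. Then $\rho$ has no zeros, and the monic greatest common divisor of the entries of $L(\cdot,x)$ does not depend on $x$.
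\end{lemma}

\begin{proof}
Take a maximal interval on which $\rho\ne0$, and let $z^j$ be the highest power that divides $L$ on the whole interval. By \eqref{lax}, the coefficient of $z^j$ commutes with $A$ there. So it equals $cA$, where $c$ is a coefficient of $F_n$. Then $c^2\rho^2$ is a coefficient of $\det L$, and hence a nonzero constant. As $c$ is continuous on $\R$, the interval has no finite endpoint. Thus $L$ vanishes at $z=0$ to the exact order $j$ for every $x$. For $z\ne0$, the transfer matrix conjugates $L(z,0)$ to $L(z,x)$.
\end{proof}

We may therefore take $\rho>0$ and divide by the common factor. The resulting Lax matrix is called \emph{reduced}. It has the form \eqref{R}, vanishes nowhere, and satisfies
\begin{equation}\label{L0}
L(0,x)=f_{n+1}A,\qquad R(0)=-\rho^2f_{n+1}^2\ne0 .
\end{equation}
Its degree $n+1$ is zero only for constant potentials, which we leave aside.

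When $a^2<0$, we scale so that $a^2=-\frac14$ and write $4\det L=\prod_{j=0}^{2n+1}(z-E_j)$. We call $\ul E=(E_0,\dots,E_{2n+1})$ \emph{admissible} if the $E_j$ are real and
\begin{equation}\label{adm}
E_0<E_1\le E_2<E_3\le\dots\le E_{2n}<E_{2n+1},\qquad 0\notin\Gamma:=\bigcup_{j=0}^n[E_{2j},E_{2j+1}].
\end{equation}
In this case $\eta=\prod_j(z-E_j)^{1/2}$ denotes the branch on $\Omega$ with $\eta\sim z^{n+1}$. Let $\Iso$ be the set of real polynomial matrices
\[
L=\begin{pmatrix}-D&F\\-K&D\end{pmatrix}=\tfrac12z^{n+1}J+O(z^n),\qquad 4\det L=\eta^2,
\]
such that $S=F+K$ has a zero in each open gap $(E_{2j},E_{2j+1})$. The polynomial $S$ is monic of degree $n+1$, and
\begin{equation}\label{pell}
S^2-\eta^2=(K-F)^2+4D^2 .
\end{equation}

\begin{lemma}\label{l:iso}
If $L\in\Iso$, then $L$ has no zeros and $2L/\eta\in\mathcal M(\Gamma)$. The flows \eqref{flow} preserve the set of these matrices.
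\end{lemma}

\begin{proof}
The functions $S$ and $\eta$ have no common zero, so $L$ has no zeros. The slope of the $i$-eigenvector of $2L/\eta$ and its Cayley transform are
\begin{equation}\label{malg}
m=\frac{D+i\eta/2}{F}=\frac{K}{D-i\eta/2},\qquad s=\frac{K-F-2iD}{S+\eta}.
\end{equation}
The position of the zeros of $S$ gives $S/\eta=\exp\int_\Gamma k(\tau)(\tau-z)^{-1}d\tau$ with $k=\pm\frac12$. So $\Re(S/\eta)>0$, and $s$ is holomorphic on $\Omega$, with $s(\infty)=0$. On $\Gamma$ the boundary values of $\eta$ are imaginary. Hence $S+\eta\neq0$ there, and $|s|=1$ by \eqref{pell}. Thus $|s|<1$ on $\Omega$. As $L$ is real, $2L/\eta$ is the matrix \eqref{M}.

Under a flow, $\frac12\eta M(t)=gLg^{-1}$ is holomorphic on $\C\setminus\{0\}$. It is also holomorphic at $0$ and behaves like $\frac12z^{n+1}J$ at infinity. So it is a real polynomial matrix without zeros. By \eqref{pell}, $S(E_j)=0$ would force $L(E_j)=0$. The signs of the $S(E_j)$ are therefore constant in $t$, and $S$ keeps a zero in each open gap.
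\end{proof}

\begin{theorem}\label{t:classif}
Let $(u,\rho)$ be a nonconstant, real, smooth algebro-geometric potential on $\R$ with $\rho>0$ and reduced Lax matrix $L=L[F_n]$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\inf\rho>0$.
\item[\rm(b)] The coefficients of $F_n$ are bounded in $x$.
\item[\rm(c)] $a\ne0$, $u$ is bounded, and $\rho$ is integrable neither near $+\infty$ nor near $-\infty$.
\item[\rm(d)] $a^2<0$ and, after scaling, $\ul E$ is admissible and $L|_{x=0}\in\Iso$.
\end{enumerate}
In this case the scaled potential belongs to $\mathcal R(\Gamma)$, up to an additive constant in $u$, and $M=2L/\eta$.
\end{theorem}

\begin{proof}
By \eqref{L0}, (b) implies (a).

Assume (d) and put $M=2L/\eta$. By \eqref{L0}, $M(0,x)=\pm A/\rho$. The sign is constant, and it is $+$ at $x=0$ by Lemma \ref{l:iso}. So $M$ solves \eqref{yflow}, and the potential is the one given by Corollary \ref{c:param}. This proves (a), (b), (c) and the last assertion.

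It remains to derive (d) from either (a) or (c). In both cases $\rho$ has infinite integral at each end.

\emph{Step 1. The Weyl function is algebraic.} The argument is modeled on proofs of the local Borg--Marchenko theorem \cite{Ben}. By \eqref{L0}, $L(z,x)$ has a simple eigenvector for small $z$ whose slope $\tilde m$ satisfies $\tilde m(0,x)=w+i\rho$. Fix $X>0$. For $z$ in a disc about $0$ that depends on $X$, the function $\tilde m$ solves \eqref{ric} on $[-X,X]$, and $\Im\tilde m\ge\rho/2$ there.

Let $\delta=m-\tilde m$ and $1/z=i\tau$, with $\tau>0$ large. Then $\delta_x=-i\tau(m+\tilde m-2w)\delta$, and so
\[
|\delta(z,0)|\le|\delta(z,X)|\exp\Big(-\frac\tau2\int_0^X\rho\,dx\Big).
\]
Here $\delta(z,X)=O(\tau)$, since $m$ is a Herglotz function of $1/z$. As $X$ is arbitrary, $\delta(z,0)$ decays faster than every exponential in $\tau$.

At $x=0$, the quotient $\delta/(m+i)$ is a bounded holomorphic function of $1/z$ in a half-plane $\Im(1/z)>C$. By the Phragm\'en--Lindel\"of principle, it vanishes identically. The same argument with $-X$ applies when $\Im(1/z)<0$. Consequently $\Im m>0$, and by analytic continuation $(1,m)^\top$ is an eigenvector of $L$ on $\C\setminus\R$.

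The matrix $L^\sharp$ is also a reduced Lax matrix, so the same holds for it. Hence $(1,m^\sharp)^\top$ is an eigenvector of both $L$ and $L^\sharp$, and both are scalar multiples of the matrix $M$ in \eqref{M}. They have no zeros, and their $(1,2)$ entries have the same leading coefficient, so $L^\sharp=L$. Thus $L$ is real and $L=\frac12\eta M$, where $\eta$ is a holomorphic square root of $4\det L$ on $\C\setminus\R$. This root has no zeros, so all zeros of $R$ are real.

\emph{Step 2. $a^2<0$.} From $Fm^2-2Dm+K=0$ we get $m^2\to4a^2$ as $z\to\infty$.

Assume (a), and let $1/z=i\tau$ with $\tau>0$. By \eqref{ric}, $v=\Im m$ satisfies $v_x\le\tau(v^2-\rho^2)$. If $v<\inf\rho$ at some point, then $v$ would become negative to the right of it. So $\Im m\ge\inf\rho$. Letting $\tau\to0$ shows that the real number $4a^2$ is the square of a nonreal number, so it is negative.

Assume (c), and suppose that $a^2>0$. In the half-plane $\Im(1/z)>0$ we then have a convergent expansion $m=m_0+m_1/z+\cdots$ with real coefficients and $m_0=\pm2a\ne0$. Since $\Im m>0$, we have $m_1(x)\ge0$ for all $x$. By \eqref{m1}, $w-m_0\in L^2(0,\infty)$. Thus $u=m_0x+O(\sqrt x)$, a contradiction.

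\emph{Step 3. The position of the zeros.} Scale so that $a^2=-\frac14$. By \eqref{M},
\[
\frac S\eta=\frac{M_{12}-M_{21}}2=\frac{1+ss^\sharp}{1-ss^\sharp},
\]
which has positive real part. So $S$ has only real zeros. By \eqref{pell} none of them is an $E_j$, because $L$ is reduced.

Follow the boundary values of $\arg(S/\eta)$ from above, moving along $\R$ from right to left. They lie in $[-\frac\pi2,\frac\pi2]$ and start and end at $0$. They increase by $\pi$ at each zero of $S$ and decrease by $\frac\pi2$ at each $E_j$, counted with multiplicity. From the value $0$, only a simple $E_j$ can come next. From $-\frac\pi2$, only a simple zero of $S$ can come next. From $\frac\pi2$, only a simple or a double $E_j$ can come next. This is the ordering in \eqref{adm}, with one zero of $S$ in each open gap. Finally $\eta(0)^2>0$ by \eqref{L0}, so $0\notin\Gamma$.
\end{proof}

\begin{theorem}\label{t:torus}
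Let $\ul E$ be admissible. Then $\Iso$ is nonempty. Each of its elements is the reduced Lax matrix at $x=0$ of exactly one potential in $\mathcal R(\Gamma)$ with $\rho>0$. If $\mu_0,\dots,\mu_n$ are the zeros of $F$, then
\begin{equation}\label{tr}
u=\frac12\sum_{j=0}^n\mu_j-\frac14\sum_{j=0}^{2n+1}E_j,\qquad \rho^2=\prod_{j=0}^{2n+1}E_j\Big/\prod_{j=0}^n\mu_j^2 .
\end{equation}
If the $E_j$ are distinct, then $L\mapsto(\mu_j,-2iD(\mu_j))_{j=0}^n$ identifies $\Iso$ with the torus $\mathbb T^{n+1}$, the product of the ovals of the curve $\eta^2=\prod(z-E_j)$ over the gaps.
\end{theorem}

\begin{proof}
The correspondence with potentials follows from Lemma \ref{l:iso}, Corollary \ref{c:param} and Theorem \ref{t:classif}. Formulas \eqref{tr} follow from $M_{12}=2F/\eta$, \eqref{chain} and \eqref{zero}.

Choose a point $(\mu_j,\eta_j)$ of the curve over each closed gap. If some $E_j$ coincide, take the $\mu_j$ in the open gaps. Put $F=\frac12\prod(z-\mu_j)$. Let $D$ be the real polynomial of degree at most $n$ with $-2iD(\mu_j)=\eta_j$, and let $K=(D^2+\eta^2/4)/F$.

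At real points where $\eta^2\ge0$ and $F\ne0$, we have $FK\geq0$, so $S$ has the sign of $F$. Hence $S$ changes sign across each gap. It does not vanish at a simple $E_j$ either, since $L(E_j)=0$ would make $E_j$ a double zero of $\det L$. Thus $L\in\Iso$.

If the $E_j$ are distinct, every $L\in\Iso$ arises in this way. Indeed, $F/\eta>0$ on $\R\setminus\Gamma$, so $F$ has one zero in each closed gap.
\end{proof}

\begin{remark}
Placing the $\mu_j$ at suitable endpoints of the gaps shows that both bounds in \eqref{bounds} are attained.
\end{remark}

\begin{remark}
Boundedness of $u$, $\rho$ and all their derivatives does not imply (b). Take $u=0$, $x=\int_0^y\cosh^2y'\,dy'$ and $\rho=\cosh^{-2}y$. Then $F=\frac12(z^2-\cosh^2y)$ solves $\mathcal LF=0$, and $R=\frac14(z^2-1)$. We do not classify potentials with $\inf\rho=0$. By Theorem \ref{t:classif}, they fall outside the setting of \cite[Section 3]{HF}, where $F_n$ is taken to be bounded.
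\end{remark}

\section{The time-dependent formalism in arbitrary genus}

We now solve $\mathrm{HS2}_r$ with initial data $(u_0,\rho_0)\in\mathcal R(\Gamma)$. Let $\xi$ denote the initial position, and let $A^0(\xi)$ and $M^0(z,\xi)$ be the matrices of the data.

By \eqref{cons}, the coefficients of $z^0,\dots,z^{-r}$ in $\det\sum_lB_lz^{-l}$ are independent of $x$. They are the integration constants of the flow. We prescribe them by a real polynomial $\varphi=\frac12z^r+\cdots$ of degree $r$:
\begin{equation}\label{const}
\det\sum_{l=0}^{r}B_lz^{-l}=\big(z^{-r}\varphi(z)\big)^2+O(z^{-r-1}).
\end{equation}
The homogeneous flow is $\varphi=\frac12z^r$. A constant added to $f$ only changes the frame.

\begin{theorem}\label{t:global}
Let $\Gamma\subset\R$ be compact and $(u_0,\rho_0)\in\mathcal R(\Gamma)$. For all $(\xi,t)\in\R^2$ there is a unique factorization
\begin{equation}\label{fact}
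\exp\big(t\varphi(z)M^0(z,\xi)\big)=W(z)^{-1}g(z),\qquad W=I+W_1z^{-1}+\cdots,
\end{equation}
with $g$ entire, $W$ holomorphic for $|z|\geq R_0$, and both invertible. The formulas
\begin{equation}\label{sol}
x=\xi+(W_1)_{12},\qquad u=u_0(\xi)-(W_1)_{11},\qquad \rho=\rho_0(\xi)/x_\xi
\end{equation}
define a conservative weak solution of $\mathrm{HS2}_r$ on $\R^2$ with these data. It satisfies \eqref{const}, and it has the following properties.
\begin{enumerate}
\item[\rm(i)] All $B_l$ are bounded on $\R^2$, and $|u|\le|\Gamma|/4$. Periodic data give solutions that are periodic in $x$.
\item[\rm(ii)] If $u_0,\rho_0$ are smooth and $\rho_0>0$, then the solution is smooth on $\R^2$, $\rho>0$, and $(u,\rho)(\cdot,t)\in\mathcal R(\Gamma)$ for all $t$.
\item[\rm(iii)] If the data come from $\Iso$, then the solution satisfies $\text{\rm s-HS2}_n$ with the same curve at all times. Moreover $u$, $\rho$, $1/\rho$ and all their $x$-derivatives are bounded on $\R^2$.
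\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1. Factorization.} For each $\xi$ let $M(z,\xi,t)\in\mathcal M(\Gamma)$ be the global solution of \eqref{flow} with initial value $M^0(z,\xi)$. Define $B_l$ by $z^{-r}\varphi M=\sum B_lz^{-l}$. Then $B_0=\frac12J$ and \eqref{const} holds. The $B_l$ are bounded because $\mathcal M(\Gamma)$ is compact. Solve
\[
g_t=(\varphi M)_+g,\qquad W_t=-(\varphi M)_-W,\qquad g=W=I\ \text{ at }t=0 .
\]
Then $M=gM^0g^{-1}=WM^0W^{-1}$. Hence $\mathcal E=W^{-1}g$ satisfies $\mathcal E_t=\varphi M^0\mathcal E$, which proves \eqref{fact}. Uniqueness follows from Liouville's theorem.

We have $W_{1,t}=-B_{r+1}$, $\operatorname{tr}W_1=0$ and $M_1=M^0_1+[W_1,J]$. So \eqref{sol} gives
\begin{equation}\label{xt}
x_t=-f,\qquad |x-\xi|\le C|t|,\qquad u=-\tfrac12(M_1)_{12}.
\end{equation}
The proof of Lemma \ref{l:trace} now gives $|u|\le|\Gamma|/4$. If the data are periodic, then $M^0$ and $W$ are periodic in $\xi$.

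\emph{Step 2. Dependence on $\xi$.} The matrices $g$ and $W$ depend smoothly on $M^0\in\mathcal B$. They are therefore locally absolutely continuous in $\xi$, and smooth for smooth data. From $z\mathcal E_\xi=[A^0,\mathcal E]$ we obtain
\[
zg_\xi g^{-1}+gA^0g^{-1}=zW_\xi W^{-1}+WA^0W^{-1}.
\]
The left side is entire in $z$, and the right side is holomorphic at $\infty$. Both thus equal a matrix $\mathcal A(\xi,t)$ independent of $z$. Evaluating at $0$ and at $\infty$, with $g_0=g|_{z=0}$, we get
\begin{equation}\label{calA}
\mathcal A=g_0A^0g_0^{-1}=A^0+W_{1,\xi}.
\end{equation}
It follows that
\begin{equation}\label{lag}
zM_\xi=[\mathcal A,M],\quad \mathcal A_t=[B_r,\mathcal A],\quad x_\xi=\mathcal A_{12},\quad u_\xi=-\mathcal A_{11},\quad \det\mathcal A=\rho_0^2 .
\end{equation}
Since $g_0\in SL_2(\R)$, we also have $J^{-1}\mathcal A=(g_0^{-1})^{\top}J^{-1}A^0\,g_0^{-1}\ge0$. The $(2,2)$ entry of this matrix is $x_\xi$. So $x_\xi\ge0$, with strict inequality where $\rho_0\ne0$, and $u_\xi=0$ wherever $x_\xi=0$.

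\emph{Step 3. Return to the variable $x$.} The map $(\xi,t)\mapsto(x,t)$ is continuous, proper and onto, and $u$ is constant on its fibers. So $u$ is a continuous function of $(x,t)$.

For almost every $\xi$, the function $x_\xi=(g_0A^0g_0^{-1})_{12}$ is real analytic in $t$ and equals $1$ at $t=0$. By Fubini's theorem, for almost every $t$ we have $x_\xi>0$ almost everywhere. For such $t$ the map $\xi\mapsto x$ has a locally absolutely continuous inverse. Then \eqref{lag} says that $\mathcal A=x_\xi A$, where $A$ is the matrix \eqref{A} of $(u,\rho)$. Hence $zM_x=[A,M]$ and $B_{l+1,x}=[A,B_l]$. For a test function $\psi$, \eqref{xt} and \eqref{lag} give
\[
\iint(\psi_t-f\psi_x)A\,dx\,dt=\iint\partial_t\big(\psi(x(\xi,t),t)\big)\,\mathcal A\,d\xi\,dt=\iint\psi\,[A,B_r]\,dx\,dt .
\]
This is the equation for $A$ in \eqref{cons}. The same computation with $\rho\,dx=\rho_0\,d\xi$ gives the equation for $\rho$.

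Under the assumptions of (ii), $\xi\mapsto x$ is a diffeomorphism of $\R$ for every $t$. The slope $m$ associated with $M$ solves \eqref{ric} and lies in $\C_+$, so it is the Weyl function at time $t$. This proves (ii). Part (iii) follows from Lemma \ref{l:iso} and Corollary \ref{c:param}.
\end{proof}

\begin{remark}
For $r=0$ we have $g=e^{tJ/2}$, and \eqref{calA} becomes
\[
x_\xi=\big(\cos\tfrac t2+u_0'\sin\tfrac t2\big)^2+\rho_0^2\sin^2\tfrac t2 .
\]
This is the known solution formula for \eqref{1.1} \cite{Wunsch,Lenells}. Thus \eqref{fact} and \eqref{sol} extend it to the whole hierarchy.
\end{remark}

In \cite[Section 5]{HF} it is assumed that the stationary equation persists in time. The next theorem shows that this is forced.

\begin{theorem}\label{t:unique}
Let $u,\rho,B_0,\dots,B_{r+1}$ be a real smooth solution of \eqref{cons} and \eqref{const} on $\R\times[-T,T]$, with all $B_l$ bounded and with initial data in $\mathcal R(\Gamma)$. Then $(u_x,\rho)$ agrees with the solution of Theorem \ref{t:global}, up to a shift $x\mapsto x+\gamma(t)$.
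\end{theorem}

\begin{proof}
Solve $x_t=-f(x,t)$, $x|_{t=0}=\xi$. Since $f$ is smooth and bounded, $\xi\mapsto x$ is a diffeomorphism of $\R$. Along these curves put $\mathcal A=x_\xi A$ and $P=\sum_{l=0}^rB_lz^{r-l}$. By \eqref{cons},
\[
\mathcal A_t=[B_r,\mathcal A],\qquad zP_\xi=[\mathcal A,P-B_r].
\]
So the equations $z\Psi_\xi=\mathcal A\Psi$ and $\Psi_t=P\Psi$ are compatible. Let $g_t=Pg$, $g|_{t=0}=I$. For fixed $z$, the matrix $g$ is bounded in $(\xi,t)$.

Let $\Im(1/z)>0$, and let $\Psi$ be the Weyl solution of the data. Its slope stays in a compact subset of $\C_+$. Hence $\mathcal I$ is comparable to $|\Psi|^2$, and \eqref{green} gives $\mathcal I_\xi\le-c\,\mathcal I$ with $c>0$. So $\Psi\to0$ as $\xi\to+\infty$, and $g\Psi\to0$ as well. By \eqref{green} at time $t$, the solution $g\Psi$ has $\mathcal I\ge0$ everywhere. It is therefore the Weyl solution at time $t$. The case $\Im(1/z)<0$ is symmetric.

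Since $g$ is entire and real for real $z$, the Weyl function at time $t$ extends to a holomorphic map $\C\setminus\Gamma\to\C_+$. Its singularity at $\infty$ is removable. Thus the potential remains reflectionless off $\Gamma$, and its matrix \eqref{M} is $M=gM^0g^{-1}$. For fixed $t$, each $M_l$ is bounded in $x$, $M_{l+1,x}=[A,M_l]$, and $M_0$ is constant with eigenvalues $\pm i$.

We claim that a constant traceless matrix $X$ is a multiple of $M_0$ whenever $[A,X]$ has a bounded primitive. Indeed, boundedness of $M_1$ gives $\int_0^xA=\lambda(x)M_0+O(1)$. The scalar $\lambda$ is unbounded because $A_{12}=1$. Hence $[M_0,X]=0$, which proves the claim.

By \eqref{const}, $B_0=\frac12J$. The claim and $(M_0)_{12}>0$ give $M_0=J$. Next, $B_1-\frac12M_1$ is constant, and its commutator with $A$ has the bounded primitive $B_2-\frac12M_2$. Continuing up to the index $r$, we find
\[
\sum_{l=0}^rB_lz^{-l}=p\,M+O(z^{-r-1}),\qquad p=\tfrac12+p_1z^{-1}+\dots+p_rz^{-r}.
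\]
By \eqref{const}, $p=z^{-r}\varphi$. So $P=(\varphi M)_+$, and $M$ solves \eqref{flow} in $\mathcal B$ for each $\xi$. Hence $M$, $g$ and $\mathcal A$ are those of Theorem \ref{t:global}. So are $x_\xi$, $u_\xi$ and $\rho x_\xi=\rho_0$, and the assertion follows.
\end{proof}

\section{Time-dependent algebro-geometric solutions in closed form}

In this last section we evaluate the solution for a nonsingular curve
\[
\mathcal K_n:\ \eta^2=\prod_{j=0}^{2n+1}(z-E_j),\qquad E_j\in\C\setminus\{0\}\ \text{ distinct}.
\]
The coefficients and the variables may now be complex, so \eqref{scale} reduces every $a\ne0$ to $a^2=-\frac14$. Let $\infty_\pm$ be the points where $\eta\sim\pm z^{n+1}$, and let $0_\pm$ be the points over $z=0$. In the real case, $0_+$ and $\infty_+$ lie on the sheet $\Omega$.

Let $L=\frac12z^{n+1}J+\cdots$ be a traceless polynomial matrix with $4\det L=\eta^2$. Put $M=2L/\eta$, with the branches of $\eta$ at $0_+$ and $\infty_+$. We treat the commuting flows
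\begin{equation}\label{all}
L_y=z^{-1}[M(0),L],\qquad L_{t_r}=\tfrac12[(z^rM)_+,L],\quad r=0,\dots,N,
\end{equation}
together, on a simply connected domain of existence that contains $(y,\ul t)=0$. As in \eqref{zero} and \eqref{xt}, the solution of the hierarchy is
\begin{equation}\label{recon}
dx=M_{12}(0)\,dy-\frac12\sum_{r=0}^N(M_{r+1})_{12}\,dt_r,\qquad u=-\tfrac12(M_1)_{12},\qquad \rho=1/M_{12}(0).
\end{equation}
Written in the coordinates $(x,t_r)$ for the zeros of $F$, the system \eqref{all} is the Dubrovin system of \cite{HF}. The stationary case is $\ul t=0$, and a general $\varphi$ corresponds to a line in the $\ul t$-space.

We use the standard theory of theta functions \cite[Appendix A]{GH}. Fix a canonical homology basis $\{a_j,b_j\}$, the normalized holomorphic differentials $\ul\omega$ and the theta function $\theta$. For $n=0$ put $\theta=1$. All integrals are taken on the surface cut along this basis. Define
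\[
\ul\alpha(P)=\int_{\infty_+}^P\ul\omega,\qquad \ul\Delta=\ul\alpha(\infty_-),\qquad \ul\alpha(P)=\ul U/z+O(z^{-2})\ \text{ at }\infty_+ .
\]
Let $h$ be the exponential of an integral of the normalized differential of the third kind with residues $\mp1$ at $\infty_\pm$. We fix $h$, and define a constant $c_*\ne0$, by
\[
h\sim z\ \text{ at }\infty_+,\qquad h\sim c_*/z\ \text{ at }\infty_- .
\]

Put $\Theta=\frac12\sum_rt_rz^r$. Let $d\Lambda$ be the differential of the second kind with zero $a$-periods and with principal parts $\pm y\,d(1/z)$ at $0_\pm$ and $\pm d\Theta$ at $\infty_\pm$. It is odd under the exchange of sheets. We fix its primitive, and define $\beta$, $\Phi$ and $\ul V$, by
\begin{equation}\label{Lam}
\Lambda=\begin{cases}\Theta+\beta/z+O(z^{-2})&\text{at }\infty_+,\\ -\Theta+\Phi-\beta/z+O(z^{-2})&\text{at }\infty_-,\end{cases}
\qquad V_j=\frac1{2\pi}\oint_{b_j}d\Lambda .
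\end{equation}
Then $\beta$, $\Phi$ and $\ul V$ are linear functions of $(y,\ul t)$, with coefficients that depend only on the curve.

\begin{theorem}\label{t:theta}
For every solution of \eqref{all} there are constants $\ul e\in\C^n$, $c\in\C\setminus\{0\}$ and $x_*\in\C$ with the following properties. Put $\ul v=\ul e+\ul V$. Then $\theta(\ul v)\ne0$ on the domain of the solution. With
\begin{equation}\label{q}
q_+=c\,e^{-i\Phi}\frac{\theta(\ul v-\ul\Delta)}{\theta(\ul v)},\qquad
q_-=\frac{c_*}{c}\,e^{i\Phi}\frac{\theta(\ul v+\ul\Delta)}{\theta(\ul v)},
\end{equation}
one has
\begin{align}
x&=x_*+\beta-i\,\ul U\cdot\nabla\ln\theta(\ul v)-\frac{q_+-q_-}{2i},\label{thx}\\
u&=\frac{q_++q_-}2,\qquad \rho=\frac1{x_y},\qquad u_x\pm i\rho=i\,\frac{1+s(0_\pm)}{1-s(0_\pm)},\label{thu}
\end{align}
where
\begin{equation}\label{ths}
s(P)=c\,e^{-i\Phi}\,\frac{\theta(\ul\alpha(P)-\ul\Delta+\ul v)}{h(P)\,\theta(\ul\alpha(P)+\ul v)} .
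\end{equation}
\end{theorem}

\begin{proof}
We repeatedly use the following principle. Suppose that a holomorphic function on the cut surface has no zeros and has constant multipliers, equal to $1$ along the $a$-cycles. Then it is constant, because its logarithmic differential is holomorphic with zero $a$-periods.

\emph{Step 1. Divisors.} Formula \eqref{malg} defines a meromorphic function $m$ on $\mathcal K_n$ with $m(\infty_\pm)=\pm i$. Let $\mathcal D$ be its divisor of poles. Over a zero of $F$ that is not a branch point, the two expressions for $m$ show that there is a pole of the same order on one sheet and no pole on the other. A zero of $F$ at a branch point is simple and gives a simple pole. So $\mathcal D$ has degree $n+1$ and contains no full fiber of $z$.

If a meromorphic function $\psi$ has poles bounded by $\mathcal D$, then $F\psi$ is a polynomial in $z$ plus a constant multiple of $\eta$. After subtracting a multiple of $m$ from $\psi$, we are left with a rational function of $z$ whose poles are bounded by $\mathcal D$. Such a function is constant. So $\psi$ lies in the span of $1$ and $m$, and it cannot vanish at both $\infty_+$ and $\infty_-$ unless it is zero.

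Thus $\mathcal D-\infty_+-\infty_-$ has degree $n-1$ and is not equivalent to a positive divisor. Write
\[
(m+i)=\infty_-+\mathcal D_1-\mathcal D,\qquad (m-i)=\infty_++\mathcal D_2-\mathcal D,
\]
and let $\ul\Xi$ be the vector of Riemann constants. By Riemann's theorem, the vector
\begin{equation}\label{v}
\ul v'=\ul\Delta-\ul\alpha(\mathcal D)-\ul\Xi
\end{equation}
satisfies $\theta(\ul v')\ne0$. Moreover, $\theta(\ul\alpha+\ul v')$ and $\theta(\ul\alpha-\ul\Delta+\ul v')$ have the zero divisors $\mathcal D_1$ and $\mathcal D_2$.

Let $m^0$, $\mathcal D^0$ and $\ul e$ be the values of $m$, $\mathcal D$ and $\ul v'$ at the origin. By the principle above, \eqref{ths} holds at the origin for $s=(m-i)/(m+i)$ and some $c\ne0$.

\emph{Step 2. The Baker--Akhiezer function.} Solve the compatible equations $\Psi_y=z^{-1}M(0)\Psi$ and $\Psi_{t_r}=\frac12(z^rM)_+\Psi$, with $\Psi=(1,m^0)^\top$ at the origin. Then $\Psi=\Psi_1(1,m)^\top$, and $M\Psi=\pm i\Psi$ near $0_\pm$ and $\infty_\pm$. Near $\infty_\pm$, the vector $\widetilde\Psi=e^{\mp i\Theta}\Psi$ therefore satisfies
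\[
\widetilde\Psi_y=z^{-1}M(0)\widetilde\Psi,\qquad \widetilde\Psi_{t_r}=-\tfrac12(z^rM)_-\widetilde\Psi .
\]
The coefficients are holomorphic and vanish at $z=\infty$. Comparing the terms of order $1/z$ with \eqref{recon}, we obtain
\begin{equation}\label{X}
\Psi_1=e^{\pm i\Theta}\big(1+X_\pm/z+O(z^{-2})\big)\ \text{ at }\infty_\pm,\qquad dx=\frac{dX_+-dX_-}{2i}.
\end{equation}
In the same way, $e^{\mp iy/z}\Psi$ solves linear equations with holomorphic coefficients near $0_\pm$.

So near every point, $e^{-i\Lambda}\Psi$ is an invertible holomorphic matrix times $(1,m^0)^\top$. Hence $e^{-i\Lambda}\Psi_1$ has the divisor $\mathcal D-\mathcal D^0$. Its multipliers are $1$ along $a_j$ and $e^{-2\pi iV_j}$ along $b_j$. For generic $\ul d$, the quotient $\theta(\ul\alpha+\ul d+\ul V)/\theta(\ul\alpha+\ul d)$ has the same multipliers. Abel's theorem then gives $\ul\alpha(\mathcal D)=\ul\alpha(\mathcal D^0)-\ul V$ modulo periods. So $\ul v'=\ul v$ modulo periods, and $\theta(\ul v)\neq0$.

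\emph{Step 3. The formulas.} By the principle above,
\begin{align}
(m+i)\Psi_1&=(m^0+i)\,e^{i\Lambda}\,\frac{\theta(\ul\alpha+\ul v)\,\theta(\ul e)}{\theta(\ul\alpha+\ul e)\,\theta(\ul v)},\label{ba1}\\
(m-i)\Psi_1&=(m^0-i)\,e^{i(\Lambda-\Phi)}\,\frac{\theta(\ul\alpha-\ul\Delta+\ul v)\,\theta(\ul e)}{\theta(\ul\alpha-\ul\Delta+\ul e)\,\theta(\ul v)}.\label{ba2}
\end{align}
The constants are fixed by \eqref{X}, at $\infty_+$ and $\infty_-$ respectively. Dividing the two identities proves \eqref{ths}.

Hence $s\sim q_+/z$ at $\infty_+$ and $1/s\sim q_-/z$ at $\infty_-$, in the sense of first Taylor coefficients. This means $m=\pm i(1+2q_\pm/z)+O(z^{-2})$ at $\infty_\pm$. With $P$ near $\infty_+$ and $P^*$ the point on the other sheet,
\[
M_{12}=\frac{2i}{m(P)-m(P^*)}=1-\frac{q_++q_-}z+O(z^{-2}),
\]
which gives $u$. The terms of order $1/z$ in \eqref{ba1} at $\infty_+$ and in \eqref{ba2} at $\infty_-$ give
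\[
X_\pm+q_\pm=\pm\big(i\beta+\ul U\cdot\nabla\ln\theta(\ul v)\big)+\text{const}.
\]
Together with \eqref{X}, this proves \eqref{thx}.

Finally, \eqref{all} and \eqref{recon} give $u_y=-M_{11}(0)$ and $x_y=M_{12}(0)=1/\rho$. So $M(0)=A/\rho$, and its eigenvectors have the slopes $m(0_\pm)=u_x\pm i\rho$.
\end{proof}

The pair \eqref{q} has the form of the classical finite-gap solution of the AKNS system \cite{BBEIM}. In the complex case, $\rho$ has poles where $x_y=0$. For the real potentials of Section 4 this does not happen.

\begin{corollary}\label{c:qp}
Let $\ul E$ be admissible with distinct entries, and let the initial matrix lie in $\Iso$. Then \eqref{q}--\eqref{ths} hold for all real $(y,\ul t)$, and $y\mapsto x$ is a diffeomorphism of $\R$. The functions $u$ and $\rho$ are real analytic and quasi-periodic in the original variables $(x,t_0,\dots,t_N)$, with $n+1$ phases.
\end{corollary}

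\begin{proof}
The first two assertions follow from Lemmas \ref{l:flow} and \ref{l:iso} and from \eqref{bounds}.

For the rest we may assume $N\ge n$. Take for $a_1,\dots,a_n$ the ovals over the gaps with $j\ge1$. Take cycles $b_j$ that are reversed by the involution $(z,\eta)\mapsto(\bar z,-\bar\eta)$, and join $\infty_+$ to $\infty_-$ over $(-\infty,E_0]$. The involution exchanges $0_+$ with $0_-$ and $\infty_+$ with $\infty_-$, so it sends $d\Lambda$ to $-\overline{d\Lambda}$. Hence $\ul V$ and $\Phi$ are real.

At $y=0$, the map $(t_1,\dots,t_n)\mapsto\ul V$ is injective. Otherwise $\Lambda$ would be, up to a constant, a nonzero odd meromorphic function with poles only at $\infty_\pm$, of order at most $n$. This is impossible, since odd functions without finite poles are polynomial multiples of $\eta$. Also $\ul V$ is independent of $t_0$, and $\partial_{t_0}\Phi=1$. So the phase $\phi=(\ul V,\Phi/2\pi)$ covers $\mathbb T^{n+1}=\R^{n+1}/\mathbb Z^{n+1}$.

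Thus $\theta(\ul v)$ has no zeros on this torus. Therefore $u$, $G=x-\beta$ and $x_y=\beta_y+\phi_y\cdot\nabla G>0$ are real analytic functions on it. Averaging over the torus gives $\beta_y>0$. The map
\[
\phi\mapsto\phi+G(\phi)\,\phi_y/\beta_y
\]
moves points a bounded distance along lines of direction $\phi_y$, with derivative $x_y/\beta_y>0$ on each line. So it is an analytic diffeomorphism of the torus. It sends $\phi(y,\ul t)$ to $\phi(0,\ul t)+(x-\beta(0,\ul t))\phi_y/\beta_y$, which is linear in $(x,\ul t)$.
\end{proof}

\begin{remark}
For the singular curves allowed by \eqref{adm}, the solutions are still smooth, bounded and global by Theorem \ref{t:global}. They are represented by \eqref{fact} and \eqref{sol}. We have not derived degenerate theta formulas for them.
\end{remark}

\end{document}
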